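\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KG}{\mathrm{KG}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coind}{coind}
\DeclareMathOperator{\sco}{scoind}

\title[Van Kampen--Flores theorems on few vertices]{A complete criterion for Van Kampen--Flores theorems on few vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the configuration space/test map scheme is complete for Van Kampen--Flores problems in $\R^d$, $d\ge5$, on at most $3d/2$ vertices. Prescribed pairs of faces can be kept apart by a continuous map if and only if the associated equivariant map exists. No bound on the dimension of the faces is needed.

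As consequences we obtain (1) an exact form of Sarkaria's coloring theorem, in which almost embeddability is decided by the Kneser graph of minimal non-faces, and (2) a classification of the Alexander pairs $(K,K^\circ)$ that satisfy the Van Kampen--Flores theorem. We also construct complexes on $d+4$ vertices that embed in $\R^d$ but not linearly, answering a question of Frick, Hu, Scheel and Simon.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Van Kampen--Flores type asserts that every continuous map from a simplex to $\R^d$ brings together two disjoint faces of a prescribed kind. The standard proof shows that a deleted product or a deleted join admits no equivariant map to a sphere. This argument covers the Alexander self-dual complexes, whose deleted joins are Bier spheres. It also gives Sarkaria's bound for the embedding dimension in terms of a chromatic number \cite{Sa,Mat}.

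\medskip
Joji\'c, Nekrasov, Panina and \v Zivaljevi\'c \cite{JNPZ} introduced Alexander tuples and collectively unavoidable tuples, in which different faces may come from different complexes. They also discussed how the equivariant method compares with the constraint method of \cite{BFZ}. An intersection theorem for such tuples was later proved when the complexes lie between two consecutive skeleta \cite{JPZ}.

\medskip
These results give sufficient conditions. The converse passage, from an equivariant map to a map into $\R^d$, is provided by the Haefliger--Weber theorem for complexes of dimension at most $(2d-3)/3$, and it fails beyond that range \cite{SSS,ST}. The recent counterexamples of \cite{BFS} also assume upper bounds on the dimensions of the faces. Unavoidable complexes and Alexander duals often have very large faces. What is small in this theory is the number of vertices, and this suggests the following questions.

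\begin{prob}\label{prob}
Consider complexes on $n$ vertices, where $n$ is not much larger than $d$.
\begin{enumerate}
\item Is every true statement of Van Kampen--Flores type detected by the equivariant method?
\item Which invariant should replace the chromatic number to make Sarkaria's bound exact?
\item Which Alexander pairs $(K,K^\circ)$ satisfy the Van Kampen--Flores theorem?
\item Do linear and topological embeddability in $\R^d$ agree for $n=d+4$ or $n=d+5$?
\end{enumerate}
\end{prob}

Frick, Hu, Scheel and Simon \cite{FHSS} characterized the embeddable complexes on $d+3$ vertices and proved that they embed linearly. Question (4) is the open problem of their paper.

\subsection{The main results}

The answer to (1) is positive for $d\ge5$ and $n\le 3d/2$ (Corollary~\ref{cor:few}). This follows from a realization theorem for any number of vertices (Theorem~\ref{thm:main}), whose two numerical hypotheses are both sharp.

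\medskip
For (2) we define a graph invariant $\kappa(G)\le\chi(G)$. In the same range, a complex $K$ of dimension less than $d$ almost embeds in $\R^d$ if and only if
\[
d\ge n-\kappa(\KG(K))-1,
\]
where $\KG(K)$ is the Kneser graph of its minimal non-faces (Theorem~\ref{thm:sark}).

\medskip
For (3), an Alexander pair on $d+3\ge9$ vertices satisfies the Van Kampen--Flores theorem exactly when $\KG(K)$ and $\KG(K^\circ)$ are both bipartite (Theorem~\ref{thm:pairs}). The answer to (4) is negative for every $d\ge35$ (Theorem~\ref{thm:lin}).

\medskip
The closest predecessor of Theorem~\ref{thm:main} is the work of Habegger and Kaiser \cite{HK} on link maps of two spheres in the $2$-metastable range. Link maps of polyhedra were treated by Skopenkov \cite{Sk} under stronger dimension restrictions. From \cite{HK} we take the idea of simplifying the complement of an image by creating self-intersections. We create them by surgery on double points, as in \cite{HQ}, and compute the effect with Vassiliev's simplicial resolution \cite{Va}. The duality of Section~\ref{sec:main} is an application of normal bordism \cite{Ko}.

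\medskip
All our results concern intersections of two faces. We do not settle the corresponding questions for $r\ge3$ faces, and we do not know whether the vertex bound $3d/2$ is optimal.

\medskip
Section~\ref{sec:basic} fixes notation. Section~\ref{sec:main} states the main theorem and puts it in a dual form, which is applied in Sections~\ref{sec:sark} and~\ref{sec:pairs}. The main theorem is proved in Section~\ref{sec:proof}. Section~\ref{sec:lin} deals with linear embeddings.

\section{Definitions and background}\label{sec:basic}

\subsection{Complexes and constraint systems}

Let $\Delta\subset\R^n$ be the simplex with vertex set $[n]$, and write $\tau^\circ$ for the relative interior of a face $\tau$. The Alexander dual of a complex $K\subsetneq2^{[n]}$ is $K^\circ=\{A: [n]\setminus A\notin K\}$.

\begin{dfn}
A \emph{constraint system} is a set $\Sigma$ of ordered pairs of disjoint nonempty faces of $\Delta$, closed under swapping the two faces and under passing to nonempty subfaces. Its configuration space is the free $\Z_2$-complex $|\Sigma|=\bigcup_{(\sigma,\tau)\in\Sigma}\sigma\times\tau$.

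A continuous map $f:\Delta\to\R^d$ \emph{separates} $\Sigma$ if $f(\sigma)\cap f(\tau)=\emptyset$ for all $(\sigma,\tau)\in\Sigma$. In this case $\tilde f(x,y)=f(x)-f(y)$ is an equivariant map $|\Sigma|\to\R^d\setminus0$.
\end{dfn}

For two complexes, $\Sigma(K_1,K_2)$ consists of the disjoint pairs with one face in $K_1$ and the other in $K_2$. We say that $K$ \emph{almost embeds} in $\R^d$ if some map separates $\Sigma(K,K)$. The following result is used only in Section~\ref{sec:lin}.

\begin{thm}[Haefliger--Weber, see \cite{We}]\label{thm:HW}
If $2d\ge3(\dim K+1)$ and there is an equivariant map $|\Sigma(K,K)|\to S^{d-1}$, then $K$ embeds piecewise linearly in $\R^d$.
\end{thm}

\subsection{Indices and Kneser graphs}

For a free $\Z_2$-space $X$, the index $\ind X$ is the least $k$ with an equivariant map $X\to S^k$. The coindex $\coind X$ is the largest $k$ with an equivariant map $S^k\to X$.

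The vertices of $\KG(K)$ are the minimal non-faces of $K$, and two of them are adjacent if they are disjoint. For a graph $G$ let $H(G)=\mathrm{Hom}(K_2,G)$. Its cells are the products $P\times Q$ of simplices on nonempty sets of vertices, where every vertex of $P$ is adjacent to every vertex of $Q$. We have $\ind H(G)\le\chi(G)-2$, and an odd cycle in $G$ gives $\coind H(G)\ge1$; see \cite{Mat} for the equivalent statements about box complexes.

An inclusion $D\subset C$ is \emph{$s$-connected} if every map $(B^t,\partial B^t)\to(C,D)$ with $0\le t\le s$ deforms into $D$ relative to the boundary. The condition is void for $s<0$.

\section{Completeness of the equivariant method}\label{sec:main}

\begin{thm}\label{thm:main}
Let $d\ge5$ and let $\Sigma$ be a constraint system such that
\begin{enumerate}
\item[(H1)] $2(\dim\sigma+\dim\tau)\le3d-4$ for all $(\sigma,\tau)\in\Sigma$;
\item[(H2)] $\dim\sigma+\dim\tau+\dim\tau'\le2d-3$ whenever $(\sigma,\tau)$, $(\sigma,\tau')$ and $(\tau,\tau')$ all belong to $\Sigma$.
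\end{enumerate}
Then every equivariant map $\Phi:|\Sigma|\to\R^d\setminus0$ is equivariantly homotopic to $\tilde f$ for some map $f$ that separates $\Sigma$.
\end{thm}

\begin{cor}\label{cor:few}
Let $d\ge5$ and $2n\le3d$. A constraint system $\Sigma$ on $[n]$ is separated by a map to $\R^d$ if and only if there is an equivariant map $|\Sigma|\to S^{d-1}$.
\end{cor}

\begin{proof}
The dimensions of two disjoint faces add up to at most $n-2$, and those of three to at most $n-3$. So (H1) and (H2) hold.
\end{proof}

\begin{rem}
Neither bound in Theorem~\ref{thm:main} can be raised by one. For (H2), there are $k$-complexes with $3k=2d-2$ that admit the equivariant map but no almost embedding in $\R^d$ \cite{ST}.

For (H1), let $l$ be even and $d=2l+1$. Let $\Sigma=\Sigma(P,Q)$, where $P$ and $Q$ are disjoint triangulations of $S^l\times S^l$ and $S^l$. Then (H2) is void and $2(\dim P+\dim Q)=3d-3$. Since $P\wedge Q\simeq S^{2l}\vee S^{2l}\vee S^{3l}$, there is a map $P\times Q\to S^{2l}$ of degree one on both copies of $S^l\times Q$. Suppose that it is realized by $f$. We may assume that $f|_Q$ is an embedding, so $S^d\setminus f(Q)$ has the cohomology of $S^l$. Its generator pulls back to $\pm u_1\pm u_2\in H^l(P)$, where $u_1,u_2$ are the standard generators. This class has nonzero square, a contradiction.
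\end{rem}

\subsection{The escape set}

The map $(y,y')\mapsto y-y'$ identifies the deleted product of $\Delta$ with the $(n-2)$-sphere
\[
\mathbb S=\Big\{x\in\R^n:\ \sum x_i=0,\ \sum|x_i|=2\Big\}.
\]
Its inverse is $x\mapsto(x^+,x^-)$. We call the open set $E(\Sigma)=\mathbb S\setminus|\Sigma|$ the \emph{escape set} of $\Sigma$.

Let $\R_-$ be the sign representation of $\Z_2$. Consider closed smooth $c$-manifolds $M$ with a free involution and a stable equivariant isomorphism $TM\oplus\R\cong M\times\R_-^{c+1}$. Here stabilization adds copies of $\R$ and $\R_-$. Bordisms carry the same structure, and $S^c\subset\R_-^{c+1}$ is the standard example.

\begin{dfn}
The \emph{stable coindex} $\sco X$ is the largest $c$ such that some $M$ bordant to $S^c$ maps equivariantly to $X$. We put $\sco\emptyset=-1$.
\end{dfn}

If such an $M$ exists for $c\ge1$, then one exists for $c-1$: cut the bordism by a generic odd function that is linear on $S^c$. The class $w$ of the double cover satisfies $\langle w^c,[M/\Z_2]\rangle=1$, because this number is a bordism invariant. Hence
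\begin{equation}\label{eq:sandwich}
\coind X\le\sco X\le\ind X.
\end{equation}

\begin{thm}\label{thm:dual}
Let $d\ge5$ and $d+2\le n\le3d/2$. A constraint system $\Sigma$ on $[n]$ is separated by a map to $\R^d$ if and only if $\sco E(\Sigma)\ge n-d-2$.
\end{thm}

\begin{proof}
Put $c=n-d-2$. Suppose that $f$ separates $\Sigma$. Approximate $\tilde f:\mathbb S\to\R^d$ by a smooth equivariant map transverse to $0$. Its zero set $M$ lies in $E(\Sigma)$ and satisfies $TM\oplus\R\oplus\R_-^d\cong\R_-^{n-1}$. A generic homotopy to a linear surjection gives a bordism from $M$ to $S^c$.

Conversely, let $M\to E(\Sigma)$ be equivariant and let $B$ be a bordism from $M$ to $S^c$. We have $2(c+1)<n-1$ and $c+2\le d$. By the first inequality, $B$ embeds equivariantly in $\mathbb S\times[0,1]$, with $M\subset E(\Sigma)\times0$ and with a linear $S^c$ at the other end. By the second, the stable structure is induced by an equivariant isomorphism of the normal bundle with $B\times\R_-^d$, standard on $S^c$.

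The Pontryagin--Thom construction gives an equivariant homotopy $\mathbb S\times[0,1]\to\R^d\cup\infty$. At one end it is equivariantly homotopic to a linear map, hence to the constant $0$. At the other end it omits $0$ on $|\Sigma|$, so there it is equivariantly homotopic to the constant $\infty$.

We obtain an equivariant map from $|\Sigma|$ to the space of paths from $0$ to $\infty$ in $\R^d\cup\infty$. The rays form a copy of $S^{d-1}$ in this space, and its inclusion is $(2d-3)$-connected by Freudenthal's theorem. As $|\Sigma|$ is free and has dimension at most $2d-3$, it maps equivariantly to $S^{d-1}$. Now apply Corollary~\ref{cor:few}.
\end{proof}

\section{An exact form of Sarkaria's theorem}\label{sec:sark}

Sarkaria's theorem says that $d\ge n-\chi(\KG(K))-1$ whenever $K\subsetneq2^{[n]}$ almost embeds in $\R^d$.

\begin{dfn}
For a graph $G$ put $\kappa(G)=1+\sco\big(H(G)*S^0\big)$.
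\end{dfn}

This invariant is monotone under graph homomorphisms. By \eqref{eq:sandwich},
\[
\coind H(G)+2\le\kappa(G)\le\ind H(G)+2\le\chi(G).
\]

\begin{thm}\label{thm:sark}
Let $d\ge5$ and $d+2\le n\le3d/2$. A complex $K\subset2^{[n]}$ of dimension less than $d$ almost embeds in $\R^d$ if and only if $d\ge n-\kappa(\KG(K))-1$.
\end{thm}

\begin{proof}
Put $c=n-d-2$, $H=H(\KG(K))$ and $E=E(\Sigma(K,K))$. By Theorem~\ref{thm:dual} and cellular approximation, it suffices to construct equivariant maps from $E$ to $H*S^0$, and from the $c$-skeleton of $H*S^0$ to $E$.

We have $E=O\cup(-O)$, where $O=\{x\in\mathbb S:\operatorname{supp}x^+\notin K\}$. For a minimal non-face $W$ let $a_W=\min_{i\in W}x_i^+$ and $b_W=\min_{i\in W}x_i^-$. On $E$ the vectors $a$ and $b$ do not both vanish, and $a_Wb_{W'}>0$ implies $W\cap W'=\emptyset$. The first map sends $x$ to the point of the suspension $H*S^0$ lying over $(a/|a|_1,b/|b|_1)$ at height $(|a|_1-|b|_1)/(|a|_1+|b|_1)$.

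Sending each minimal non-face to its barycenter gives an equivariant map $H\to O\cap(-O)$. The space $O$ is homotopy equivalent to the poset of its cells $(\sigma,\tau)$. By Quillen's fiber lemma, the projection to $\sigma$ is a homotopy equivalence onto the poset of proper non-faces of $K$. Hence $O\simeq K^\circ$.

Since $\dim K<d$, the complex $K^\circ$ contains the $c$-skeleton of $\Delta$, so $O$ is $(c-1)$-connected. We can therefore map the cone over the $(c-1)$-skeleton of $H$ into $O$, and the opposite cone into $-O$ by symmetry. This gives the second map.
\end{proof}

\begin{cor}\label{cor:sark}
Under the hypotheses of Theorem~\ref{thm:sark}, let $G=\KG(K)$.
\begin{enumerate}
\item If $\coind H(G)=\chi(G)-2$, then Sarkaria's necessary condition is also sufficient.
\item If $n=d+4$, then $K$ almost embeds in $\R^d$ if and only if $G$ is not bipartite.
\end{enumerate}
\end{cor}

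\begin{proof}
In the first case $\kappa(G)=\chi(G)$. For the second, $\kappa(G)\le2$ if $G$ is bipartite, and $\kappa(G)\ge3$ if $G$ has an odd cycle.
\end{proof}

\section{Classification of Van Kampen--Flores pairs}\label{sec:pairs}

\begin{thm}\label{thm:pairs}
Let $d\ge6$ and $K\subsetneq2^{[d+3]}$. The following are equivalent.
\begin{enumerate}
\item For every continuous $f:\Delta\to\R^d$ there are disjoint faces $\sigma\in K$ and $\tau\in K^\circ$ with $f(\sigma)\cap f(\tau)\neq\emptyset$.
\item The graphs $\KG(K)$ and $\KG(K^\circ)$ are both bipartite.
\end{enumerate}
\end{thm}

For a self-dual complex the two graphs have no edges. For the balanced Alexander pairs of \cite{JPZ} their edges form matchings.

\begin{proof}
Let $\Sigma=\Sigma(K,K^\circ)$ and $E=E(\Sigma)$. If a path in $E$ joins two antipodal points, then $\coind E\ge1$. Otherwise $\ind E\le0$. By Theorem~\ref{thm:dual}, statement (1) fails exactly when such a path exists.

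A cell $(A,B)$ of $\mathbb S$ belongs to $\Sigma$ if and only if $A\in K$ and $B^c\notin K$, or $B\in K$ and $A^c\notin K$. In particular all open top cells $(A,A^c)$ lie in $E$. Let the \emph{type} of $A$ record which of $A$ and $A^c$ belong to $K$. The wall between the top cells of $A$ and $A\cup\{i\}$ belongs to $\Sigma$ exactly when these two sets have different types.

Paths in $E$ can avoid the cells of codimension two. So (1) fails if and only if the cube $2^{[d+3]}$ contains an edge path of constant type from some $A$ to $A^c$. Along such a path every set and its complement are non-faces of $L$, where either $L=K$ throughout or $L=K^\circ$ throughout. We claim that a path of this kind exists for $L$ if and only if $\KG(L)$ is not bipartite.

Suppose that $\KG(L)$ is properly $2$-colored and $A,A^c\notin L$. All minimal non-faces inside $A$ have one color, and all those inside $A^c$ have the other. This color is constant along the path, so the path cannot reach $A^c$.

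Now let $W_0,\dots,W_{2k}$ be an odd cycle of $\KG(L)$. For adjacent $W,W'$, the subcube $[W,W']=\{A:W\subset A,\ W'\subset A^c\}$ is connected and consists of sets of the required type. Consecutive members of the sequence
\[
[W_0,W_1],\ [W_2,W_1],\ [W_2,W_3],\ \dots,\ [W_{2k},W_0],\ [W_1,W_0]
\]
intersect. The last subcube is antipodal to the first, so the path exists.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We build $f$ one face $\sigma$ at a time. The new face must avoid the image of a subcomplex $Y$, and the map $\Phi$ solves this problem with $\R^d\setminus f(Y)$ replaced by the mapping space $C(Y,\R^d\setminus0)$. We show that these two spaces agree in the required range if the double point manifolds of $f|_Y$ are highly connected. We then achieve this connectivity by surgery.

\subsection{Generic maps}

Let $v:\R^n\to\R^N$ be given by all monomials of degrees $1,2,3$.

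For a pair $\alpha=\{\tau,\tau'\}$ of faces, possibly equal, let $C_\alpha$ be the manifold of unordered pairs of distinct points $y\in\tau^\circ$, $y'\in\tau'^\circ$. Let $D_\alpha(f)\subset C_\alpha$ be defined by $f(y)=f(y')$.

To control the ends of $D_\alpha(f)$, let $\widehat C_\alpha$ be the closure of
\[
\{(y,u,\lambda):\ y\in\tau,\ y+\lambda u\in\tau',\ |u|=1,\ \lambda>0\}.
\]
This set is compact and semialgebraic. Fix a Whitney stratification of it which is given by the products of open faces where $\lambda>0$. For smooth $f$, the map $\hat f=(f(y+\lambda u)-f(y))/\lambda$ extends smoothly to $\lambda=0$. Call $f$ \emph{$\alpha$-regular} if $0$ is a regular value of $\hat f$ on every stratum.

This condition is $C^2$-open. By Thom's first isotopy lemma \cite{GM}, a small perturbation of an $\alpha$-regular map changes $D_\alpha(f)\subset C_\alpha$ only by an isotopy. For $\tau=\tau'$ we take the stratification and the isotopy invariant under interchanging the two points.

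A polynomial map $f:\R^n\to\R^d$ is \emph{generic} if:
\begin{enumerate}
\item[(G1)] it is $\alpha$-regular for every $\alpha$;
\item[(G2)] for $1\le j\le N+1$, the solutions of $f(y_1)=\dots=f(y_j)$ in distinct points $y_i\in\tau_i^\circ$ form a set of dimension at most $\sum\dim\tau_i-(j-1)d$. If $\dim\tau_1\le d$, this bound drops by $d-\dim\tau_1+1$ for the solutions at which $f|_{\tau_1}$ is not immersive at $y_1$.
\end{enumerate}
Polynomials of high degree interpolate $1$-jets at $N+1$ points. By parametric transversality, almost every polynomial map of sufficiently high degree is generic. Hence generic maps are $C^2$-dense on $\Delta$.

\subsection{The complement of an image}

Fix $p\ge0$ and put
\[
s_\alpha=p+\dim\tau+\dim\tau'+2-2d\qquad\text{for }\alpha=\{\tau,\tau'\}.
\]

\begin{prop}\label{prop:lef}
Let $Y\subset\Delta$ be a nonempty subcomplex of dimension $q\le d-3$, with $p+3q\le3d-4$. Let $f$ be generic, and suppose that $D_\alpha(f)\subset C_\alpha$ is $s_\alpha$-connected for every pair $\alpha$ of faces of $Y$. Then the inclusion
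\[
\gamma:\R^d\setminus f(Y)\to C(Y,\R^d\setminus0),\qquad x\mapsto x-f,
\]
is $p$-connected.
\end{prop}

\begin{proof}
Let $V$ be the space of polynomial maps $\R^n\to\R^d$ of degree at most $L$, where $L\ge\max(N,\deg f)$. Let $A=\{x-f:x\in\R^d\}\subset V$. For $T\in\{A,V\}$ let $T_0$ consist of the maps in $T$ with no zero on $Y$.

A disc in $C(Y,\R^d\setminus0)$ with boundary in $A_0$ can be uniformly approximated, relative to the boundary, by a disc in $V_0$ for large $L$. So it suffices to prove that $A_0\subset V_0$ is $p$-connected. The closed semialgebraic set $T\setminus T_0$ has codimension at least $m=d-q\ge3$, so $A_0$ and $V_0$ are simply connected.

Call a map of graded groups \emph{good} if it is bijective in degrees $j\le p$ and surjective in degree $p+1$. By the Hurewicz theorem, it is enough to show that $H_j(A,A_0)\to H_j(V,V_0)$ is good.

\smallskip
\emph{The resolution.} Let $Z(g)$ be the zero set of $g$ in $Y$. Define closed semialgebraic subsets $R^1\subset R^2\subset R^\infty$ of $T\times\R^N$. Their fibers over $g$ are, respectively, the set $v(Z(g))$, the union of the segments with ends in $v(Z(g))$, and the convex hull of $v(Z(g))$.

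Let $B\subset\R^N$ be a closed ball containing $v(\Delta)$. Both $R^\infty$ and $(T\setminus T_0)\times B$ map properly onto $T\setminus T_0$ with convex fibers. By the Vietoris--Begle theorem, their inclusion is an isomorphism on compactly supported cohomology. Alexander duality and the K\"unneth formula now give
\[
H_j(T,T_0)\cong H_{j+N}\big(T\times\R^N,\ (T\times\R^N)\setminus R^\infty\big).
\]
This isomorphism is a cross product followed by a map induced by inclusion, so it is natural for $A\subset V$.

We filter $R^\infty$ by closed subsets. A step $R'\subset R$ of the filtration contributes the groups $H_{j+N}\big((T\times\R^N)\setminus R',(T\times\R^N)\setminus R\big)$. By the five lemma, it suffices to show that each step gives a good map.

\smallskip
\emph{The step $\emptyset\subset R^1$.} Write $g=x-f+g'$, where $g'$ lies in the space $V'$ of maps without constant term. Let $\pi:\R^N\to\R^n$ be the projection with $\pi v=\mathrm{id}$. The homeomorphism $(x,g',z)\mapsto(x+g'(\pi z),g',z)$ fixes $A\times\R^N$ and carries $R^1(V)$ to $R^1(A)\times V'$. So this step gives an isomorphism.

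\smallskip
\emph{The step $R^2\subset R^\infty$.} A point of $R^\infty\setminus R^2$ is a convex combination of the images of $k$ distinct zeros, where $3\le k\le N+1$. By (G2) for $A$, and by interpolation for $V$, such points form a set of dimension at most
\[
\dim T-km+k-1\le\dim T-3m+2.
\]
The contribution is $H_c^{\dim T-j}(R^\infty\setminus R^2)$, which vanishes for $j\le3m-3$. This covers all $j\le p+1$.

\smallskip
\emph{The steps between $R^1$ and $R^2$.} Cubic polynomials interpolate values at four points and $1$-jets at two points. Hence the open segments from $v(y)$ to $v(y')$ are pairwise disjoint and miss $v(\Delta)$. Those with $\{y,y'\}\in C_\alpha$ form a submanifold $J_\alpha\subset\R^N$, which is an open interval bundle over $C_\alpha$.

Thus $R^2\setminus R^1$ is the disjoint union of the sets $Q_\alpha(T)\subset T\times J_\alpha$ defined by $g(y)=g(y')=0$. Adding them in order of increasing $\dim\tau+\dim\tau'$ gives a closed filtration.

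The $2d$ equations are transverse for $T=V$ by interpolation, and for $T=A$ by (G1). So $Q_\alpha(T)$ is a submanifold of $T\times\R^N$ of codimension
\[
N+2d-\dim\tau-\dim\tau'-1=N+p+1-s_\alpha,
\]
and the normal bundle of $Q_\alpha(V)$ restricts to that of $Q_\alpha(A)$. Moreover, the inclusion $Q_\alpha(A)\subset Q_\alpha(V)$ is homotopy equivalent to $D_\alpha(f)\subset C_\alpha$. By the Thom isomorphism, this step gives the map
\[
H_{j-p-1+s_\alpha}(D_\alpha(f))\to H_{j-p-1+s_\alpha}(C_\alpha),
\]
with coefficients in a local system on $C_\alpha$. It is good by hypothesis.
\end{proof}

\subsection{Surgery on double points}

Assume that $\Sigma$ satisfies (H1) and (H2), and let $\Sigma'\subset\Sigma$ be a constraint system. Let $\sigma$ be a face of dimension $p$. Let $Y$ be a complex of dimension at most $p$ such that $(\sigma,\tau)\in\Sigma$ for all its nonempty faces $\tau$.

\begin{prop}\label{prop:surg}
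Every generic map separating $\Sigma'$ is homotopic, through maps separating $\Sigma'$, to a generic map $f$ for which $D_\alpha(f)\subset C_\alpha$ is $s_\alpha$-connected for all pairs $\alpha$ of faces of $Y$.
\end{prop}

Order the faces of $Y$ linearly, extending inclusion. Write pairs as $(\tau,\tau')$ with $\tau'\le\tau$, and order them lexicographically. Fix $\alpha=(\tau,\tau')$ with $s=s_\alpha\ge0$. Put $a=\dim\tau$, $b=\dim\tau'$ and $\delta=a+b-d$, so that $D_\alpha(f)$ is a $\delta$-manifold. We need three facts.
\begin{enumerate}
\item[(i)] $2s\le\delta$. Indeed, $2s-\delta=(p+a)+(p+b)+4-3d\le0$ by (H1).
\item[(ii)] $\dim\rho\le d-s-2$ if $\rho\in Y$ or $(\tau,\rho)\in\Sigma$. Indeed, $s+2+\dim\rho-d=(p+b)+(a+\dim\rho)+4-3d\le0$ by (H1). For $\rho\in Y$ we use $a\le p$.
\item[(iii)] $(\tau,\tau')\notin\Sigma$, by (H2). So a face $\rho$ with $(\tau,\rho)\in\Sigma$ contains neither $\tau$ nor $\tau'$.
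\end{enumerate}

\begin{lemma}\label{lem:handle}
Let $f$ be generic and separate $\Sigma'$. Let $0\le t\le s$ and $\xi:(B^t,\partial B^t)\to(C_\alpha,D_\alpha(f))$. Then $f$ is homotopic, through maps separating $\Sigma'$, to a generic map $f'$ such that:
\begin{enumerate}
\item[(a)] $D_\beta(f')$ is isotopic to $D_\beta(f)$ in $C_\beta$ for every $\beta<\alpha$;
\item[(b)] $D_\alpha(f)$ and $D_\alpha(f')$ are joined by a cobordism over $C_\alpha$ with a single $t$-handle, whose core represents $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z_0$ be the union of the faces of $Y$ containing neither $\tau$ nor $\tau'$, and of the faces $\rho$ with $(\tau,\rho)\in\Sigma'$. Put $Z=Z_0\cup\tau\cup\tau'$. By (iii), $Z_0$ misses $\tau^\circ$ and $\tau'^\circ$. By (ii), $\dim Z\le d-t-2$.

\smallskip
\emph{Step 1: two discs.} Call a point of $\tau^\circ$ or $\tau'^\circ$ \emph{simple} if the restriction of $f$ to that face is immersive there, and no other point of $Z$ has the same image. By (G2), the other points have codimension at least $t+2$. The same holds in $D_\alpha(f)$ for the pairs where immersivity fails or where the image has a third preimage in $Z$. By (i), we may assume that $\xi$ embeds $\partial B^t$ away from these pairs.

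Lift $\xi$ to a pair of maps $i:B^t\to\tau^\circ$ and $i':B^t\to\tau'^\circ$. By general position we can replace them, relative to the boundary, by disjoint embeddings whose interior points are simple. We can also make the discs leave the double point locus normally, since its normal bundles in $\tau$ and $\tau'$ have rank greater than $t$.

The class of $\xi$ is unchanged. Indeed, the space of ordered pairs is contractible if $\tau\ne\tau'$. If $\tau=\tau'$, it is homotopy equivalent to $S^{a-1}$, and $t<a-1$.

The map $f$ embeds neighborhoods of the two discs in $\tau$ and $\tau'$ as submanifolds $M,M'\subset\R^d$. They meet transversally, in a neighborhood of the sphere $fi(\partial B^t)$.

\smallskip
\emph{Step 2: a Whitney disc.} Since $t+1+\dim Z<d$ and $2(t+1)<d$, the sphere $fi(B^t)\cup fi'(B^t)$ bounds an embedded disc
\[
W=\{(x,u)\in\R^t\times\R:\ 0\le u\le1-|x|^2\}
\]
which leaves $M$ and $M'$ normally and satisfies $Z\cap f^{-1}(W)=i(B^t)\cup i'(B^t)$. Its bottom $u=0$ lies in $M$, and its top $u=1-|x|^2$ lies in $M'$.

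The normal bundle of $W$ has rank $d-t-1$. In it, $M$ defines a subbundle $\nu$ of rank $a-t$ over the bottom, and $M'$ defines a subbundle $\nu'$ of rank $b-t$ over the top. Together they span the normal bundle along the corner.

Extend $\nu$ over $W$, which deformation retracts to the bottom. Failure to span together with $\nu'$ is a condition of codimension $\delta-t+2>t$. So after a perturbation of $\nu$ relative to the bottom, the two bundles span along the whole top. Since $W$ also deformation retracts to the top, $\nu'$ extends over $W$ with $\nu+\nu'$ spanning everywhere.

All these bundles are trivial. As in the Whitney trick (see \cite[\S6]{Mi} and \cite{HQ}), they give coordinates
\[
(x,u,z,e,e')\in\R^t\times\R\times\R^{\delta-t+1}\times\R^{d-b-1}\times\R^{d-a-1}
\]
near $W$ in which
\[
M=\{u=0,\ e'=0\},\qquad M'=\{u=1-|x|^2,\ e=0\}.
\]
Here $z$ runs along $\nu\cap\nu'$, and $(z,e)$ along $\nu$. To construct the coordinates, prescribe their $1$-jets along $W$ by these trivializations and first extend $x$ so that $|x|=1$ on $M\cap M'$. The remaining requirements are affine, so local solutions patch by a partition of unity.

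\smallskip
\emph{Step 3: the push.} Choose a smooth function $\eta:\R^n\to[0,1]$ that equals $1$ near $i(B^t)$ and vanishes near $i'(B^t)$ and near every face not containing $\tau$. Choose a compact neighborhood $\Omega$ of $W$ that misses $f(Z_0)$. Take it so small that its preimage in $\tau\cup\tau'$ lies close to the two discs, where $\eta$ equals $1$ and $0$ respectively.

Let $\psi(x)\ge0$ be smooth, close to $\max(0,1-|x|^2)$, supported near the unit ball, and greater than $1-|x|^2$ on that ball. Let $\zeta(z,e)$ be a smooth radial function that decreases strictly from $1$ at the origin to $0$ at radius $\varepsilon$, and vanishes beyond. For suitable $\psi$ and $\varepsilon$, there is an isotopy $h_\theta$ supported in $\Omega$ that pushes $M$ in the direction of $u$ to the graph $u=\psi(x)\zeta(z,e)$. Put
\[
f_\theta(y)=h_{\theta\eta(y)}(f(y)),\qquad0\le\theta\le1.
\]

Only points whose support contains $\tau$ are moved, and their images stay in $\Omega$. If a face $\rho$ is paired in $\Sigma'$ with a face containing $\tau$, then $\rho\subset Z_0$. So every $f_\theta$ separates $\Sigma'$.

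Let $\beta<\alpha$. Either neither face of $\beta$ contains $\tau$, or $\beta=(\tau,\rho)$ with $\rho\subset Z_0$. In both cases the zero set of $\hat f$ in $\widehat C_\beta$, and the germ of $\hat f$ along it, are unchanged.

The same is true on $\widehat C_\alpha$ away from the intersection of the pushed sheet with $M'$, because the pushed sheet remains embedded. That intersection is given by $\psi(x)\zeta(z,0)=1-|x|^2$, and it is transverse. It is obtained from $M\cap M'=\{|x|=1\}$ by removing $S^{t-1}\times\{|z|<\varepsilon\}$ and inserting $B^t\times S^{\delta-t}$. This is the required surgery, and the core of its handle is $(i,i')$.

Thus $f_1$ is $\beta$-regular for all $\beta\le\alpha$. A sufficiently close generic approximation $f'$ has the stated properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:surg}]
Treat the pairs $\alpha$ with $s_\alpha\ge0$ in increasing order. By Lemma~\ref{lem:handle}(a), earlier pairs keep their connectivity.

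Suppose that $D=D_\alpha(f)\subset C_\alpha$ is $(t-1)$-connected, where $0\le t\le s_\alpha$. Both spaces are semialgebraic, so they have the homotopy type of finite complexes. Attaching finitely many $t$-cells to $D$ therefore makes the map to $C_\alpha$ $t$-connected, as in surgery below the middle dimension \cite[Chapter~1]{Wa}.

Realize the first cell by Lemma~\ref{lem:handle}, and let $D'$ be the new double point manifold. The cobordism is homotopy equivalent both to $D\cup e^t$ and to $D'\cup e^{\delta+1-t}$. By (i), $\delta+1-t\ge t+1$, so $D'\to D\cup e^t$ is $t$-connected. Hence the remaining cells can be attached to $D'$, and they still make the map $t$-connected. After realizing all the cells we have a $t$-connected inclusion. Continue up to $t=s_\alpha$.
\end{proof}

\subsection{Induction over the faces}

List the nonempty faces $\sigma_1,\sigma_2,\dots$ of $\Delta$ in order of increasing dimension. Let $\Sigma_j$ consist of the pairs of $\Sigma$ formed from the first $j$ faces. We construct a generic map $f$ that separates $\Sigma_j$, with $\tilde f$ equivariantly homotopic to $\Phi$ on $|\Sigma_j|$. For $j=1$ any generic map will do.

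Suppose that $f$ is given for $j$. Put $\sigma=\sigma_{j+1}$ and $p=\dim\sigma$. Let $Y$ be the complex of earlier faces $\tau$ with $(\sigma,\tau)\in\Sigma$. We may assume that $Y$ is nonempty. Then
\[
|\Sigma_{j+1}|=|\Sigma_j|\cup(\sigma\times Y)\cup(Y\times\sigma),\qquad(\sigma\times Y)\cap|\Sigma_j|=\partial\sigma\times Y.
\]

Since $q=\dim Y\le p$, condition (H1) gives $p+3q\le3d-4$ and $4q\le3d-4$. For $d\ge5$ the latter implies $q\le d-3$. After applying Proposition~\ref{prop:surg} with $\Sigma'=\Sigma_j$, all hypotheses of Proposition~\ref{prop:lef} hold. By equivariant homotopy extension, we may assume that $\Phi=\tilde f$ on $|\Sigma_j|$.

The map $x\mapsto\Phi(x,\cdot)$ from $\sigma$ to $C(Y,\R^d\setminus0)$ equals $\gamma\circ f$ on $\partial\sigma$. By Proposition~\ref{prop:lef}, it is homotopic relative to $\partial\sigma$ to $\gamma\circ g$ for some $g:\sigma\to\R^d\setminus f(Y)$.

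Use $f$ on the earlier faces and $g$ on $\sigma$. Extend continuously over $\Delta$ and take a close generic approximation. The resulting map separates $\Sigma_{j+1}$. The homotopy on $\sigma\times Y$ and its mirror image on $Y\times\sigma$ show that it has the required equivariant homotopy class. This completes the induction and proves Theorem~\ref{thm:main}. \qed

\section{Linear embeddings of complexes on $d+4$ vertices}\label{sec:lin}

Complexes that embed piecewise linearly but not linearly were constructed by Brehm and Sarkaria \cite{BS}. The smallest number of vertices recorded in \cite{FHSS} for such an example is $d+6$. Since there is none on $d+3$ vertices, the vertex count below is optimal.

\begin{thm}\label{thm:lin}
For every $d\ge35$ there is a complex on $d+4$ vertices that embeds in $\R^d$ piecewise linearly but not linearly.
\end{thm}

\begin{proof}
The cycle on $\Z_{13}$ has $39$ maximal independent sets, namely $13$ of size $6$ and $26$ of size $5$. Take these sets as vertices. For $j\in\Z_{13}$, let $W_j$ consist of those containing $j$. By symmetry,
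\[
|W_j|=(13\cdot6+26\cdot5)/13=16.
\]
The sets $W_i$ and $W_j$ are disjoint exactly when $i-j=\pm1$.

Let $K$ consist of all sets of at most $23$ vertices that contain no $W_j$. A set of $24$ vertices meets every non-face. So $\KG(K)$ is a $13$-cycle together with isolated vertices. By Corollary~\ref{cor:sark}, $K$ almost embeds in $\R^{35}$. Since $3(\dim K+1)\le69<70$, Theorem~\ref{thm:HW} gives a piecewise linear embedding.

Suppose that $K$ embeds linearly in $\R^{35}$. The affine dependencies among the $39$ image points form a space of dimension at least $3$. A $3$-dimensional subspace of it meets $\mathbb S$ in a sphere $S^2\subset E(\Sigma(K,K))$.

For a minimal non-face $W$, put $O_W=\{x\in S^2:x>0\text{ on }W\}$. These open sets and their antipodes cover $S^2$. Moreover, $O_W$ can meet $-O_{W'}$ only if $W$ and $W'$ are disjoint.

We claim that $O_{W_j}$ meets $-O_{W_{j+1}}$ for every $j$. If not, delete this edge from $\KG(K)$ and color the remaining graph with two colors. Let $U_1$ and $U_2$ be the unions of the sets $O_W$ of each color. Then $U_i\cap(-U_i)=\emptyset$, and the four sets $\pm U_i$ cover $S^2$. The functions
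\[
\operatorname{dist}(x,S^2\setminus U_i)-\operatorname{dist}(-x,S^2\setminus U_i),\qquad i=1,2,
\]
are odd and have no common zero. This contradicts the Borsuk--Ulam theorem.

Choose $x_j\in O_{W_j}\cap(-O_{W_{j+1}})$ for $j=0,3,6,9$. These four vectors lie in a $3$-dimensional space, so there is a nontrivial relation $\sum\lambda_jx_j=0$. Select $j$ if $\lambda_j\ge0$, and select $j+1$ otherwise. The four selected elements are independent in the $13$-cycle, so they lie in a maximal independent set $I$. The coordinate of $\sum\lambda_jx_j$ at the vertex $I$ is then positive, a contradiction.

For $d>35$, take the $(d-35)$-fold cone over $K$. It embeds piecewise linearly in $\R^d$ and has the same minimal non-faces as $K$. The same argument excludes a linear embedding.
\end{proof}

Adding an isolated vertex gives an example on $d+5$ vertices, which completes the answer to Problem~\ref{prob}(4).

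\end{document}
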